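\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\defeq}{\stackrel{\text{def}}{=}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loss}{\mathit{loss}}
\newcommand{\err}{\mathit{err}}
\newcommand{\cov}{\mathit{cov}}
\newcommand{\unitprice}{\mathit{unitprice}}
\DeclarePairedDelimiter{\cardinality}{\vert}{\vert}

\title{Tight Approximation Algorithms for Value of Information Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider two problems in which costly tests are performed adaptively before making a decision about an
  unknown hypothesis, which is drawn from a known prior on $m$ hypotheses.
  In the \textit{value of information} problem, each decision has an arbitrary non-negative loss under each
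  hypothesis, and the objective is the expected cost of the tests plus the expected loss. For every fixed
  $\varepsilon > 0$, we give a deterministic polynomial time algorithm with approximation ratio
  $(1+\varepsilon)H(m)$, where $H(m)$ is the $m^{th}$ Harmonic number.
  In \textit{decision region determination}, each decision is correct on a region of hypotheses, regions may
  overlap, and testing must continue until one region contains all the remaining hypotheses. Earlier ratios for
  this problem grow linearly with the overlap or the size of the regions, and can be $\Omega(m)$.
  A reduction to the first problem gives the ratio $(1+\varepsilon)H(m)$ for all regions.
  For both problems, the leading constant cannot be improved unless $\mathrm{P} = \mathrm{NP}$.
\end{abstract}

\section{Introduction}
Our two problems share the following input. There is a set $\mathcal{B}$ of $m \geq 2$ \textit{hypotheses}.
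The true hypothesis $\theta$ is drawn from a given prior $p$, with $p_h > 0$ for all $h$.
There is a set $\mathcal{A}$ of $n$ \textit{tests}. Test $F$ costs $C(F) > 0$ and returns the outcome
$V_\theta(F)$, where the table of outcomes $V_h(F)$ is given.\footnote{A test may have any number of outcomes.
Free tests can be performed at the start, so positive costs are no restriction. All numbers in the input are
rationals written in binary.}
Finally, there is a list $\mathcal{D}$ of \textit{decisions}.
A \textit{policy} is a tree with a test at each internal node, a branch for each outcome, and a decision at each leaf.
The \textit{state} of a node is the set $B \subseteq \mathcal{B}$ of hypotheses that reach it. We write
$\Pr[\,\cdot \mid B]$ and $\E[\,\cdot \mid B]$ for conditioning on $\theta \in B$.

In the value of information problem, we are also given a loss $L(d,h) \geq 0$ for each $d \in \mathcal{D}$ and
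$h \in \mathcal{B}$. If a policy performs the tests in $\mathcal{S}$ and then makes decision $d$, its \textit{risk} is
\begin{gather}
  \E\Big[\sum_{F \in \mathcal{S}} C(F) + L(d,\theta)\Big]. \label{eqn:risk}
\end{gather}
The goal is to minimize the risk. Nothing is assumed about $L$. The model therefore includes any joint distribution
of tests and hidden variables whose outcome vectors are listed explicitly, such as an empirical distribution:
the hypotheses are the vectors, and $L$ is the conditional expected loss.

In decision region determination, each decision is a \textit{region} $d \subseteq \mathcal{B}$. The goal is to
minimize the expected cost of the tests subject to
\begin{gather}
  \Pr[\theta \in d] = 1. \label{eqn:constraint}
\end{gather}
Equivalently, the state of each leaf must lie in a single region. We assume that performing all tests achieves this.

\subsection{Related Work}
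Decision region determination with singleton regions is the optimal decision tree problem. With disjoint regions,
it is equivalence class determination~\cite{gkr}. Both cases have $O(\log m)$-approximations~\cite{gnr,cls}, and
both are hard to approximate within $o(\log m)$~\cite{cpram}. For the first case, Zhuo and Nagarajan~\cite{zn}
give a greedy algorithm with ratio $8(1+\ln m)$; see also~\cite{szy}.

Overlapping regions were introduced by Javdani et al.~\cite{javdani} and studied further by Chen et
al.~\cite{direct}. The algorithms of Grammel et al.~\cite{ghkl} and of Navidi, Kambadur and Nagarajan~\cite{nkn}
also apply to them. These approaches merge the goals of many regions into one submodular function, and they pay for
this in the ratio. Let $\omega$ be the largest number of regions that contain one hypothesis, and let $s$ be the
largest size of a region. Each of the resulting ratios is at least linear in $\min(\omega,s)$, which can be
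$\Omega(m)$. This leaves open whether overlap makes the problem harder to approximate.
Theorems \ref{theo:regions} and \ref{theo:hard} show that it does not, even in the leading constant.

The value of information goes back to Howard~\cite{howard}. Krause and Guestrin~\cite{kg} show that optimizing it is
intractable when the distribution is given by a graphical model. Chen et al.~\cite{direct} use decision regions as a
surrogate for it, which does not allow loss to be traded against cost. For identification and classification, there
are also guarantees with noisy tests~\cite{eced,jnnr}. For an arbitrary loss matrix, we know of no earlier
polylogarithmic ratio. Theorem \ref{theo:main} gives the ratio $(1+\varepsilon)H(m)$.

Our starting point is Parthasarathy's analysis of the greedy algorithm for stochastic set cover~\cite{parth}, later
extended in~\cite{hkp}. It charges the cost of an item, at a unit price, to the elements which the item covers.
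The items of the optimal policy bound the unit price at every step, and the prices add up to a Harmonic number.
We apply this argument with tests as the items, and with the hypotheses that speak against a decision as the elements.
Two of its premises fail here. The outcomes are not independent, and the set to be covered depends on a decision
which the optimal policy makes only at the end. We repair both by first performing each cheap test whose outcome
is uncertain relative to its cost. The path of the optimal policy can then be predicted, except at a constant number
of expensive tests. Thus there is a single decision worth covering for, and it can be found without performing any
test.

We borrow several other devices. Following one heavy path in the optimal tree is used in~\cite{cls,nkn,zn}, and
geometrically growing budgets in~\cite{gnr,inz}. Li, Liang and Mussmann~\cite{llm} combine a greedy algorithm with
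exhaustive search over shallow trees. Optimal pruning of a given tree is classical~\cite{cart}.

\section{Value of Information: \texttt{Decide} Algorithm}
\label{sec:decide}
\texttt{Decide} builds a tree in rounds and then prunes it. Fix a rational $\varepsilon \in (0,1]$ and define:
\begin{gather*}
  \eta \defeq \frac{\varepsilon}{100}, \qquad \delta \defeq \eta^3, \qquad \kappa \defeq \frac{2}{\eta\delta}, \qquad
  r \defeq \Big\lceil \log_2 \frac{2\kappa}{\eta} \Big\rceil, \qquad
  K \defeq \Big\lceil \frac{\exp(1/\delta^2)}{\delta} \Big\rceil, \qquad
  \lambda \defeq \frac{1+H(m)}{1-3\eta}.
\end{gather*}
Since $\eta \leq 1/100$, we have $r \leq 1/\eta$, and so
\begin{gather}
  \kappa 2^{1-r} \leq \eta, \qquad 8r\delta \leq \eta, \qquad \frac{2r}{\delta K} \leq \eta. \label{eqn:params}
\end{gather}
We may assume that
\begin{gather}
  \eta H(m) \geq 2\kappa + \frac{2(1+\log_2 K)}{\eta^2}. \label{eqn:large}
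\end{gather}
Otherwise $m$ is bounded by a function of $\varepsilon$, and \texttt{Decide} finds an optimal policy by dynamic
programming over the subsets of $\mathcal{B}$. For a state $B$, let $\loss(d,B) \defeq \E[L(d,\theta) \mid B]$ and
$\loss(B) \defeq \min_d \loss(d,B)$.

Round $k = 0,1,\ldots$ has \textit{scale} $\tau_k \defeq 2^k \min_F C(F)$. The last round is the first one with
$\tau_k \geq \max_{d,h} L(d,h)$. Each round is applied separately at every leaf of the tree built so far.
Within round $k$, we write $\tau = \tau_k$ and $\sigma = \sigma_k \defeq \tau_k/K$, and we call a test
\textit{cheap} if it costs at most $\sigma$. The \textit{likely outcome} of $F$ in state $B$ is its most probable
outcome, with ties broken in a fixed way. Let $\err(F,B)$ be the probability, given $B$, of any other outcome.
A round uses four routines.

\paragraph{\texttt{Calm}.} A state $B$ is \textit{calm} if $\err(F,B) \leq \delta C(F)/\tau$ for every cheap $F$.
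While the state is not calm, \texttt{Calm} performs a cheap test which violates this condition. These are the
\textit{calming tests}; all other tests are \textit{main tests}. \texttt{Calm} is called at the start of the round and
after each main test. Hence the other three routines see only calm states.

\paragraph{\texttt{Greedy}$(d,T)$.} Here $d$ is a decision and $T > 0$ is a target. In state $B$, the routine
\textit{succeeds} and halts if $\loss(d,B) \leq T$. Otherwise, it computes:
\begin{gather}
  u_h \defeq \min\{T,\ \Pr[\theta = h \mid B]\,L(d,h)\}, \qquad u(B) \defeq \sum_{h \in B} u_h, \label{eqn:weights} \\
  \cov(F) \defeq \sum_{h \in B:\ V_h(F) \text{ is not the likely outcome}} u_h, \qquad
  \unitprice(F) \defeq \frac{C(F)}{\cov(F)}. \nonumber
\end{gather}
Among the cheap tests with $\cov(F) > 0$, it performs one of least unit price, and then repeats with new weights.
If there is no such test, it halts without success.

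\paragraph{\texttt{Reduce}.} For each $d \in \mathcal{D}$ and $T \in \{\tau, 2\tau, 4\tau, \ldots\}$, consider
\texttt{Greedy}$(d,T)$, halted before the cost of its main tests would exceed $\lambda\sigma/\delta$.
\texttt{Reduce} finds the least $T$ for which some $d$ succeeds with probability at least $1-4\delta$, and runs that
pair. Any $T \geq \max_{d,h} L(d,h)$ qualifies.

\paragraph{\texttt{Plan}.} A \textit{plan} first performs at most $K$ main tests, chosen adaptively. It then runs
\texttt{Greedy}$(d,\eta\lambda\tau)$ for a decision $d$ which may depend on the outcomes so far. It may halt at any
calm state. If $B'$ is the final state, the \textit{value} of the plan is
\begin{gather}
  \E[\text{cost of its main tests}] + (1+12\eta)\lambda\tau \cdot \Pr[\loss(B') > \eta\lambda\tau]. \label{eqn:value}
\end{gather}
\texttt{Plan} runs a plan of least value.

\medskip
A round consists of $2r$ calls to \texttt{Reduce} followed by one call to \texttt{Plan}. After the last round,
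\texttt{Decide} prunes the tree from the bottom up: it turns a node with state $B$ into a leaf whenever $\loss(B)$ is
at most the conditional risk of continuing. Each leaf makes a decision which attains $\loss(B)$.

\texttt{Plan} is responsible for the leading constant. \texttt{Reduce} handles rare hypotheses on which the optimal
policy accepts a very large loss. Without it, such a hypothesis could keep $\loss(B)$ above the target of
\texttt{Plan} for many rounds.

Each test chosen by \texttt{Calm} or \texttt{Greedy} splits the current state, so a call to either routine has a tree
with fewer than $m$ internal nodes. Its success probability and its best halting rule can be computed exactly.
A best plan is found by a recursion of depth $K$, which tries \texttt{Greedy} for each decision at no more than
$(K+1)mn^K$ states. The numbers of rounds and targets are polynomial in the size of the input. Hence
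\texttt{Decide} runs in polynomial time for fixed $\varepsilon$.

\subsection{Analysis of the \texttt{Decide} Algorithm}
Let \texttt{optimal} be a policy of least risk which repeats no test on a path. Let $Z$ be the cost of its tests and
$Y$ its loss. Both are functions of $\theta$, and its risk is $\E[Z] + \E[Y]$. Define
$\bar Y(B) \defeq \E[Y \mid B]$. If \texttt{optimal} performs no test, then pruning at the root matches it.
So we assume that $Z \geq \tau_0$ always.

For a node $v$ of \texttt{optimal}, let $z(v)$ be the total cost of the tests above $v$, and let $G(v)$ be the set of
hypotheses that reach $v$. We give every internal node a child for each outcome of its test, by adding leaves with
$G(v) = \emptyset$ and an arbitrary decision. We use the following fact throughout.

\begin{fact}
\label{fact:tower}
Suppose a procedure leads from state $B$ to a random state $B'$. Given its observations, $\theta$ follows the prior
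conditioned on $B'$. Hence $\E[f(\theta) \mid B']$ has expectation $\E[f(\theta) \mid B]$ for every function $f$.
\end{fact}

\begin{claim}
\label{claim:calm}
Given the state in which a round starts, its calming tests have expected total cost at most $\delta\tau\ln m$.
\end{claim}
\begin{proof}
  The entropy of $\theta$ given the current state lies in $[0,\ln m]$. A test lowers it, in expectation, by the
  entropy $I \geq 0$ of the outcome. It suffices to show that $I \geq C(F)/(\delta\tau)$ for each calming test $F$.

  Let $q = \err(F,B) > \delta C(F)/\tau$. Every outcome has probability at most $1-q$, so $I \geq -\ln(1-q) \geq q$.
  Every outcome other than the likely one has probability at most $q$, so $I \geq q\ln(1/q)$.
  If $\ln(1/q) \geq 1/\delta^2$, then $I \geq q/\delta^2 \geq C(F)/(\delta\tau)$. Otherwise, since $F$ is cheap,
  $I \geq q > \exp(-1/\delta^2) \geq 1/(\delta K) \geq C(F)/(\delta\tau)$.
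\end{proof}

The next claim is the pricing argument. The function $\phi$ in its proof plays the role of the Harmonic number.

\begin{claim}
\label{claim:greedy}
Let $v$ be a leaf of \texttt{optimal} with decision $d$ and $z(v) \leq \tau$, and let $G = G(v)$. Let $B$ be a calm
state on which every test above $v$ that is not cheap has a constant outcome. Run \texttt{Greedy}$(d,T)$ from $B$, and
interrupt it at the first calm state $B'$ with
\begin{gather}
  \Pr[\theta \in G \mid B'] \leq 1/2 \qquad \text{or} \qquad \E[Y\one_{\theta \in G} \mid B'] > \eta T.
  \label{eqn:interrupt}
\end{gather}
The run succeeds unless it is interrupted. Its main tests have expected cost at most $\lambda z(v)$, and
\begin{gather}
  \Pr[\text{the run is interrupted} \mid B] \leq 2\Pr[\theta \notin G \mid B]
  + \frac{\E[Y\one_{\theta \in G} \mid B]}{\eta T}. \label{eqn:interruptprob}
\end{gather}
\end{claim}
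\begin{proof}
  Eqn (\ref{eqn:interruptprob}) follows from Fact \ref{fact:tower} and Markov's inequality, applied to the final state.

  Consider a calm state $B'$ at which the run neither succeeds nor is interrupted, and let $u = u(B')$.
  Since $\loss(d,B') > T$, Eqn (\ref{eqn:weights}) gives $u \geq T$. On $G$ we have $Y = L(d,\theta)$, so the
  hypotheses in $G \cap B'$ have total weight at most $\eta T \leq \eta u$.
  As $G$ has probability more than $1/2$, the likely outcome of each test above $v$ is the outcome which leads to $v$.
  Each $h \in B' \setminus G$ has a different outcome on one of these tests. That test is not constant on $B'$, so it is
  cheap. Thus the cheap tests above $v$ have total cost at most $z(v)$ and total coverage at least $(1-\eta)u$.
  It follows that \texttt{Greedy} finds a test $F$, and that
  \begin{gather*}
    \unitprice(F) \leq \frac{z(v)}{(1-\eta)u}.
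  \end{gather*}
  Let $x = \cov(F)/u$ and $q = \err(F,B')$. Since $B'$ is calm and $z(v) \leq \tau$, we get
  \begin{gather}
    x \geq \frac{(1-\eta)C(F)}{z(v)}, \qquad q \leq \frac{\delta C(F)}{\tau} \leq \frac{\delta x}{1-\eta}.
    \label{eqn:price}
  \end{gather}

  We now sum the prices. Let $\phi(t) = t$ for $0 \leq t \leq 1$, and $\phi(t) = 1 + \ln t$ for $t \geq 1$.
  This function is concave and increasing. For any state $B'$, let $\Phi(B') \defeq \phi(u(B')/T)$, which lies in
  $[0, 1+\ln m]$. Suppose a test at $B'$ has outcome $o$ with probability $\pi_o > 0$, and leaves the state $B_o$.
  By Eqn (\ref{eqn:weights}),
  \begin{gather}
    \pi_o\, u(B_o) \leq \sum_{h \in B_o} u_h, \label{eqn:reweight}
  \end{gather}
  where the weights on the right are those of $B'$. By Jensen's inequality, no test raises $\Phi$ in expectation.
  This takes care of the calming tests.

  For the main test $F$ above, we use the tangent of $\phi$ at $au/T$, where $a \geq 1$. Since $u \geq T$, it gives
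  \begin{gather*}
    \Phi(B_o) - \Phi(B') \leq \ln a + \frac{u(B_o)}{au} - 1.
  \end{gather*}
  Take $a = 1$ for the likely outcome and $a = 1/\eta$ for the others. By Eqn (\ref{eqn:reweight}), the expected change
  in $\Phi$ is at most
  \begin{gather*}
    \big[(1-x) - (1-q)\big] + \big[q\ln(1/\eta) + \eta x - q\big] = q\ln(1/\eta) - (1-\eta)x \\
    \stackrel{\text{Eqn (\ref{eqn:price})}}{\leq} -(1-2\eta)x
    \stackrel{\text{Eqn (\ref{eqn:price})}}{\leq} -\frac{(1-3\eta)C(F)}{z(v)}.
  \end{gather*}
  The first inequality uses $\delta\ln(1/\eta) \leq \eta(1-\eta)$. Summing over the run, the main tests have expected
  cost at most $z(v)(1+\ln m)/(1-3\eta) \leq \lambda z(v)$.
\end{proof}

To find a leaf for Claim \ref{claim:greedy}, we use a \textit{walk} with a budget $\beta \leq \tau$. It starts in a calm
state, with a pointer at the root of \texttt{optimal}. Suppose the pointer is at an internal node $v$ with test $F$.
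If $z(v) + C(F) > \beta$, the walk \textit{aborts}. Otherwise, if $F$ is cheap, the walk \textit{guesses} its likely
outcome in the current state, and moves the pointer along that branch without performing $F$. If $F$ is not cheap,
the walk performs it as a main test and follows its outcome. The walk ends when it aborts or reaches a leaf.
It is used only in the analysis.

\begin{claim}
\label{claim:walk}
A walk performs at most $K$ main tests, of total cost at most $\beta$. With probability at least $1-\delta$, all its
guesses are right. In that event, either it aborts and $Z > \beta$, or it reaches a leaf $v$ with $\theta \in G(v)$ and
$Z = z(v) \leq \beta$.
\end{claim}
\begin{proof}
  The tests passed by the pointer cost at most $\beta \leq \tau$ in total, and each performed one costs more than
  $\tau/K$. Each guess is made in a calm state, so it is wrong with conditional probability at most $\delta C(F)/\tau$.
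  Hence the expected number of wrong guesses is at most $\delta$. If there are none, the pointer follows the path of
  $\theta$.
\end{proof}

\begin{claim}
\label{claim:reduce}
If a call to \texttt{Reduce} leads from $B$ to $B'$, then
\begin{gather}
  \Pr\big[Z \leq \sigma \text{ and } \loss(B') > \tau + \kappa\bar Y(B) \mid B\big] \leq 4\delta. \label{eqn:reduce}
\end{gather}
\end{claim}
\begin{proof}
  Consider the walk from $B$ with budget $\sigma$. It passes only cheap tests, so its course is determined by $B$.
  If it aborts, then $\Pr[Z \leq \sigma \mid B] \leq \delta$ by Claim \ref{claim:walk}, and we are done.

  Otherwise it reaches a leaf $v$ with $z(v) \leq \sigma$ and $\Pr[\theta \notin G(v) \mid B] \leq \delta$.
  Let $d$ be the decision of $v$. Let $T$ be the least of $\tau, 2\tau, \ldots$ which is at least
  $\bar Y(B)/(\eta\delta)$, so that $T \leq \tau + \kappa\bar Y(B)$.
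  The run in Claim \ref{claim:greedy} is interrupted with probability at most $3\delta$. By Markov's inequality, its main
  tests cost more than $\lambda\sigma/\delta$ with probability at most $\delta$. So the pair $(d,T)$ qualifies in
  \texttt{Reduce}. The pair which \texttt{Reduce} runs has a target of at most $T$, and it succeeds with probability at
  least $1-4\delta$.
\end{proof}

\begin{claim}
\label{claim:plan}
The least value of a plan from a calm state $B$ is at most
\begin{gather}
  \lambda\E[\min(Z,\tau) \mid B] + 12\eta\lambda\tau\Pr[Z > \tau \mid B] + 2\lambda\tau\Pr[Z \leq \sigma \mid B]
  + \frac{2}{\eta^2}\E[Y\one_{\sigma < Z \leq \tau} \mid B] + \eta\lambda\tau. \label{eqn:plan}
\end{gather}
\end{claim}
\begin{proof}
  We exhibit one such plan. It runs the walk with budget $\tau$. If the walk reaches a leaf $v$ with $z(v) > \sigma$,
  the plan continues with the run of Claim \ref{claim:greedy} for $T = \eta\lambda\tau$. That claim applies because the
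  walk has performed every test above $v$ that is not cheap. In all other cases, the plan halts.

  All probabilities below are conditioned on $B$. By Claims \ref{claim:greedy} and \ref{claim:walk}, the main tests have
  expected cost at most
  \begin{gather*}
    \tau + \lambda\big(\E[Z\one_{Z \leq \tau}] + \delta\tau\big).
  \end{gather*}
  The plan can miss the target only if it does not call \texttt{Greedy}, or if that call is interrupted.
  The first event has probability at most $\Pr[Z > \tau] + \Pr[Z \leq \sigma] + \delta$.
  When \texttt{Greedy} is called, $\theta \notin G(v)$ implies a wrong guess, and $\theta \in G(v)$ implies
  $\sigma < Z \leq \tau$. Averaging Eqn (\ref{eqn:interruptprob}) over the walk, the second event has probability at most
  \begin{gather*}
    2\delta + \frac{\E[Y\one_{\sigma < Z \leq \tau}]}{\eta^2\lambda\tau}.
  \end{gather*}
  Substitute these bounds in Eqn (\ref{eqn:value}). The terms with $Z\one_{Z \leq \tau}$ and $\Pr[Z > \tau]$ give the
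  first two terms of Eqn (\ref{eqn:plan}). Using $1+12\eta \leq 2$, we get the next two terms and a remainder of at most
  $\tau + 7\delta\lambda\tau$. Eqn (\ref{eqn:large}) gives $\eta\lambda \geq 2$, so the remainder is at most
  $\eta\lambda\tau$.
\end{proof}

\texttt{Decide} returns the best pruning of its tree, so it is enough to describe one good pruning. Ours depends on
\texttt{optimal}. In a given round, let $B_0$ be the first calm state, and let $B_i$ be the state after the $i^{th}$
call to \texttt{Reduce}. The \textit{stopping rule} stops at the first of the following:
\begin{enumerate}
  \item[(i)] a state $B_i$ with $1 \leq i \leq r$, if $\cardinality{B_i} > \cardinality{B_0}/2$ and
  $\loss(B_i) \leq \tau + 2\kappa\bar Y(B_i) + \eta\bar Y(B_0)$;
  \item[(ii)] a state $B_i$ with $r < i \leq 2r$, if $\cardinality{B_r} \leq \cardinality{B_0}/2$ and
  $\loss(B_i) \leq \tau + 2\kappa\bar Y(B_i) + \eta\bar Y(B_r)$;
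  \item[(iii)] the final state $B'$ of \texttt{Plan}, if $\loss(B') \leq \eta\lambda\tau$.
\end{enumerate}
In the last round, every state has loss at most $\tau$, so the rule stops at $B_1$ or at $B_{r+1}$.
Let $A_k$ be the event that the rule has not stopped before round $k$, and let $a_k \defeq \Pr[A_k]$.

\begin{claim}
\label{claim:early}
The probability that $Z \leq \sigma_k$ and the rule reaches the call to \texttt{Plan} in round $k$ is at most
$\eta a_k$.
\end{claim}
\begin{proof}
  Condition on the state in which the round starts. By Claim \ref{claim:reduce} and Eqn (\ref{eqn:params}), outside an
  event of probability $8r\delta \leq \eta$, either $Z > \sigma$ or
  \begin{gather*}
    \forall i \in \{1,\ldots,2r\}: \quad \loss(B_i) \leq \tau + \kappa\bar Y(B_{i-1}).
  \end{gather*}
  Assume the latter. If $\bar Y(B_{i-1}) \leq 2\bar Y(B_i)$ for some $i \leq r$, then this $i$ satisfies the bound on the
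  loss in (i). If there is no such $i$, then
  $\kappa\bar Y(B_{r-1}) \leq \kappa 2^{1-r}\bar Y(B_0) \leq \eta\bar Y(B_0)$, and $i = r$ satisfies it.
  So either the rule stops by (i), or $\cardinality{B_r} \leq \cardinality{B_i} \leq \cardinality{B_0}/2$.
  In the second case, the same argument for $B_r,\ldots,B_{2r}$ shows that it stops by (ii).
\end{proof}

\begin{claim}
\label{claim:loss}
The expected loss under the stopping rule is at most
\begin{gather}
  \sum_k \eta\lambda\tau_k a_k + (2\kappa + 3\eta\lambda)\E[Y]. \label{eqn:loss}
\end{gather}
\end{claim}
\begin{proof}
  We sum the bounds in (i)--(iii) over the stopping states, weighted by their probabilities.
  Since $\eta\lambda \geq 1$, the terms $\tau$ and $\eta\lambda\tau$ contribute at most the first sum.
  The stopping states partition $\mathcal{B}$, so the terms $2\kappa\bar Y(B_i)$ contribute at most $2\kappa\E[Y]$.

  It remains to pay for the terms $\eta\bar Y(B_0)$ and $\eta\bar Y(B_r)$. To \textit{charge} a hypothesis $h$ means to
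  collect $\eta p_h Y(h)$ from it. Fix a round and a state $B_0$. The stopping states are disjoint, so at most one state
  $B_i \subseteq B_0$ is of type (i) in this round. If there is one, charging every $h \in B_0$ pays for its term.
  The hypotheses in $B_i$ stop in this round. Each of the others is, after $i$ calls, in a state disjoint from $B_i$, and
  this state has size less than $\cardinality{B_0}/2$. Next, for each $B_r$ of size at most $\cardinality{B_0}/2$,
  charging every $h \in B_r$ pays for all the states of type (ii) within it.

  Thus a round charges $h$ at most twice, and only if $h$ stops in that round or the size of its state is at least halved.
  So $h$ is charged at most $2(1+\log_2 m) \leq 3\lambda$ times, and the charges add up to at most
  $3\eta\lambda\E[Y]$.
\end{proof}

\begin{theorem}
\label{theo:main}
For every fixed $\varepsilon \in (0,1]$, \texttt{Decide} is a deterministic polynomial time algorithm for the value of
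information problem with approximation ratio $(1+\varepsilon)H(m)$.
\end{theorem}
\begin{proof}
  Let $c_k$ be the expected cost of the tests in round $k$ under the stopping rule.
  The calming tests contribute at most $\eta\lambda\tau_k a_k$, by Claim \ref{claim:calm}.
  The main tests of \texttt{Reduce} contribute at most $(2r\lambda\sigma_k/\delta)a_k \leq \eta\lambda\tau_k a_k$, by
  Eqn (\ref{eqn:params}). The event $A_{k+1}$ occurs exactly when the rule reaches \texttt{Plan} and the plan misses its
  target. Average Claim \ref{claim:plan} over the states in which the rule reaches \texttt{Plan}, and bound the third
  term of Eqn (\ref{eqn:plan}) by Claim \ref{claim:early}. This gives
  \begin{multline}
    c_k + (1+12\eta)\lambda\tau_k a_{k+1} \leq \lambda\E[\one_{A_k}\min(Z,\tau_k)]
    + 12\eta\lambda\tau_k\Pr[Z > \tau_k] \\
    + \frac{2}{\eta^2}\E[Y\one_{\sigma_k < Z \leq \tau_k}] + 5\eta\lambda\tau_k a_k. \label{eqn:round}
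  \end{multline}
  Let $\Sigma \defeq \sum_{k \geq 0} \tau_k a_{k+1}$. For $k \geq 1$, we have
  $\one_{A_k}\min(Z,\tau_k) \leq \one_{A_k}\tau_{k-1} + \min(Z,\tau_k) - \min(Z,\tau_{k-1})$.
  Using this, $\tau_{k+1} = 2\tau_k$, and $\tau_0 \leq Z$, we get:
  \begin{gather*}
    \sum_k \E[\one_{A_k}\min(Z,\tau_k)] \leq \E[Z] + \Sigma, \qquad
    \sum_k \tau_k\Pr[Z > \tau_k] \leq 2\E[Z], \qquad
    \sum_k \tau_k a_k \leq \E[Z] + 2\Sigma.
  \end{gather*}
  Also, $\sigma_k < Z \leq \tau_k$ holds for at most $1+\log_2 K$ values of $k$.
  Now sum Eqn (\ref{eqn:round}) over $k$ and add the bound of Claim \ref{claim:loss}. The risk $R$ of the stopping rule
  satisfies
  \begin{gather*}
    R + (1+12\eta)\lambda\Sigma \leq \lambda(\E[Z] + \Sigma) + 24\eta\lambda\E[Z] + 6\eta\lambda(\E[Z] + 2\Sigma)
    + \Big(\frac{2(1+\log_2 K)}{\eta^2} + 2\kappa + 3\eta\lambda\Big)\E[Y].
  \end{gather*}
  The terms with $\Sigma$ cancel. Eqn (\ref{eqn:large}) gives $H(m) \geq 1/\eta$ and bounds the coefficient of $\E[Y]$.
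  Hence,
  \begin{gather*}
    R \leq (1+30\eta)\lambda\E[Z] + 4\eta\lambda\E[Y]
    \leq \frac{(1+30\eta)(1+\eta)}{1-3\eta}H(m)\big(\E[Z] + \E[Y]\big)
    \leq (1+\varepsilon)H(m)\big(\E[Z] + \E[Y]\big).
  \end{gather*}
  The risk of \texttt{Decide} is at most $R$.
\end{proof}

The exponent $K$ in the running time is very large, and it comes only from \texttt{Plan}. If we omit \texttt{Plan} and
fix $\varepsilon = 1$, no exhaustive search remains, and the ratio is still $O(\log m)$. Indeed, Claim
\ref{claim:early} then gives $a_{k+1} \leq \eta a_k + \Pr[KZ > \tau_k]$, so $\sum_k \tau_k a_k = O(\E[Z])$.
The tests of round $k$ cost at most $2\eta\lambda\tau_k a_k$ in expectation, and Claim \ref{claim:loss} bounds the loss.

\section{Decision Region Determination}
Let $\mathcal{I}$ be an instance of decision region determination. We build an instance $\mathcal{J}$ of the value of
information problem with the same hypotheses, prior, tests and decisions. Its loss is:
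\begin{gather}
  L(d,h) \defeq
  \begin{cases}
    0 & \text{if } h \in d \\
    \Lambda & \text{if } h \notin d
  \end{cases}
  \qquad \text{where } \Lambda \defeq \frac{3H(m)\sum_{F \in \mathcal{A}} C(F)}{\min_h p_h}. \label{eqn:reduction}
\end{gather}

\begin{theorem}
\label{theo:regions}
For every $\alpha \leq 2H(m)$, an $\alpha$-approximate policy for $\mathcal{J}$ is a feasible $\alpha$-approximate
policy for $\mathcal{I}$. In particular, \texttt{Decide} gives the ratio $(1+\varepsilon)H(m)$ for decision region
determination with arbitrary regions.
\end{theorem}
\begin{proof}
  An optimal policy for $\mathcal{I}$ has no loss in $\mathcal{J}$. So the policy at hand has risk at most $\alpha$ times
  the optimum of $\mathcal{I}$, and this is at most $2H(m)\sum_F C(F) < \Lambda\min_h p_h$.
  A wrong decision on even one hypothesis would exceed this bound. Hence the policy satisfies Constraint
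  (\ref{eqn:constraint}), and its expected cost equals its risk.
\end{proof}

For the matching lower bound, we use the theorem of Dinur and Steurer~\cite{ds}: for every $\gamma > 0$, it is NP-hard
to approximate set cover on $N$ elements within a factor $(1-\gamma)\ln N$. The reduction is the standard one for
decision trees~\cite{cpram}.

\begin{theorem}
\label{theo:hard}
Fix $\varepsilon \in (0,1)$. Unless $\mathrm{P} = \mathrm{NP}$, neither problem has a polynomial time algorithm with
approximation ratio $(1-\varepsilon)\ln m$.
\end{theorem}
\begin{proof}
  By Theorem \ref{theo:regions}, it suffices to consider decision region determination. Take a set cover instance with $N$
  elements. The hypotheses are the elements and one more hypothesis $h_0$. We give $h_0$ the prior $1-\varepsilon/4$, and
  split the rest equally. For each set, a test of unit cost reports whether $\theta$ lies in that set. The two regions are
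  $\{h_0\}$ and the set of all elements.

  Testing the sets of a cover is a feasible policy. Conversely, the tests which a feasible policy performs on $h_0$ form a
  cover, whose size is at most the expected cost divided by $1-\varepsilon/4$. So the ratio $(1-\varepsilon)\ln(N+1)$
  would give the ratio $(1-\varepsilon/2)\ln N$ for set cover, for all large $N$.
\end{proof}

\section{Open Problem}
Equivalence class determination has an $O(\log m)$-approximation for the worst-case cost as well as the expected
cost~\cite{cls}. Our analysis averages over $\theta$, since a walk may guess wrongly with probability $\delta$.
Is there an $O(\log m)$-approximation for the worst-case cost when the regions overlap arbitrarily?

\begin{thebibliography}{99}

\bibitem{cart}
L.~Breiman, J.~H. Friedman, R.~A. Olshen, and C.~J. Stone.
\newblock {\em Classification and Regression Trees}.
\newblock Wadsworth, 1984.

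\bibitem{cpram}
V.~T. Chakaravarthy, V.~Pandit, S.~Roy, P.~Awasthi, and M.~K. Mohania.
\newblock Decision trees for entity identification: Approximation algorithms and hardness results.
\newblock {\em ACM Trans. Algorithms}, 7(2), 2011.

\bibitem{eced}
Y.~Chen, S.~H. Hassani, and A.~Krause.
\newblock Near-optimal Bayesian active learning with correlated and noisy tests.
\newblock In {\em AISTATS}, 2017.

\bibitem{direct}
Y.~Chen, S.~Javdani, A.~Karbasi, J.~A. Bagnell, S.~Srinivasa, and A.~Krause.
\newblock Submodular surrogates for value of information.
\newblock In {\em AAAI}, 2015.

\bibitem{cls}
F.~Cicalese, E.~Laber, and A.~Saettler.
\newblock Decision trees for function evaluation: Simultaneous optimization of worst and expected cost.
\newblock {\em Algorithmica}, 79(3):763--796, 2017.

\bibitem{ds}
I.~Dinur and D.~Steurer.
\newblock Analytical approach to parallel repetition.
\newblock In {\em STOC}, 2014.

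\bibitem{gkr}
D.~Golovin, A.~Krause, and D.~Ray.
\newblock Near-optimal Bayesian active learning with noisy observations.
\newblock In {\em NIPS}, 2010.

\bibitem{ghkl}
N.~Grammel, L.~Hellerstein, D.~Kletenik, and P.~Lin.
\newblock Scenario submodular cover.
\newblock In {\em WAOA}, 2016.

\bibitem{gnr}
A.~Gupta, V.~Nagarajan, and R.~Ravi.
\newblock Approximation algorithms for optimal decision trees and adaptive TSP problems.
\newblock {\em Mathematics of Operations Research}, 42(3), 2017.

\bibitem{hkp}
L.~Hellerstein, D.~Kletenik, and S.~Parthasarathy.
\newblock A tight bound for stochastic submodular cover.
\newblock {\em J. Artif. Intell. Res.}, 71, 2021.

\bibitem{howard}
R.~A. Howard.
\newblock Information value theory.
\newblock {\em IEEE Trans. Systems Science and Cybernetics}, 2(1), 1966.

\bibitem{inz}
S.~Im, V.~Nagarajan, and R.~van~der Zwaan.
\newblock Minimum latency submodular cover.
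\newblock {\em ACM Trans. Algorithms}, 13(1), 2016.

\bibitem{javdani}
S.~Javdani, Y.~Chen, A.~Karbasi, A.~Krause, J.~A. Bagnell, and S.~Srinivasa.
\newblock Near optimal Bayesian active learning for decision making.
\newblock In {\em AISTATS}, 2014.

\bibitem{jnnr}
S.~Jia, F.~Navidi, V.~Nagarajan, and R.~Ravi.
\newblock Optimal decision tree and adaptive submodular ranking with noisy outcomes.
\newblock {\em J. Mach. Learn. Res.}, 25(382):1--42, 2024.

\bibitem{kg}
A.~Krause and C.~Guestrin.
\newblock Optimal value of information in graphical models.
\newblock {\em J. Artif. Intell. Res.}, 35, 2009.

\bibitem{llm}
R.~Li, P.~Liang, and S.~Mussmann.
\newblock A tight analysis of greedy yields subexponential time approximation for uniform decision tree.
\newblock In {\em SODA}, 2020.

\bibitem{nkn}
F.~Navidi, P.~Kambadur, and V.~Nagarajan.
\newblock Adaptive submodular ranking and routing.
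\newblock {\em Operations Research}, 68(3), 2020.

\bibitem{parth}
S.~Parthasarathy.
\newblock Adaptive greedy algorithms for stochastic set cover problems.
\newblock arXiv preprint, March 2018.

\bibitem{szy}
M.~Szyfelbein.
\newblock Simpler logarithmic approximation algorithms for the optimal decision tree and adaptive set cover.
\newblock arXiv:2604.12036, 2026.

\bibitem{zn}
Z.~Zhuo and V.~Nagarajan.
\newblock A simple approximation algorithm for optimal decision tree.
\newblock arXiv:2505.15641, 2025.

\end{thebibliography}
\end{document}
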